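\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\blacksquare$\par\medskip}

\title{The derived series of the torsion and the splitting of $\AK_3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nagy's theorem that an almost K\"ahler manifold satisfying Gray's third curvature condition is locally the product of a strict almost K\"ahler manifold with parallel torsion and a special one. The torsion is regarded as a multiplication on the tangent space, and the first factor is the stable term of its derived series. The splitting is obtained near every point, and not only on a dense open set.
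\end{abstract}

\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M^{2n},g,J)$ is almost K\"ahler when the form $\omega=g(J\cdot,\cdot)$ is symplectic. Much of the work on these manifolds asks how far curvature restrictions force $J$ to be integrable; see the survey \cite{AD}. Gray \cite{Gray} introduced three such restrictions, which define classes $\AK_1\subseteq\AK_2\subseteq\AK_3$. The first class contains only K\"ahler manifolds, by a theorem of Goldberg \cite{Goldberg}. The second was studied by Nagy \cite{N1,N2} through the torsion $T$ of the first canonical Hermitian connection. The third was locally classified in dimension four by Apostolov, Armstrong and Dr\u{a}ghici \cite{AAD}. In arbitrary dimension, Nagy \cite[Theorem 1.1]{N3} proved that the following splitting holds on a dense open subset.

\begin{teo}\label{main}
Let $(M^{2n},g,J)$ be a connected $\AK_3$-manifold. Every point of $M$ has a neighbourhood which is the Riemannian product of a strict almost K\"ahler manifold with parallel torsion and a special $\AK_3$-manifold.
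\end{teo}

The product respects the almost complex structures, and either factor may be a point. The terms strict and special have the same meaning as in \cite{N3} and are recalled in section 4. Since there is no exceptional set, the theorem has a global version.

\begin{coro}\label{global}
If $M$ is also complete and simply connected, then $M$ itself is such a product.
\end{coro}

The proof in \cite{N3} starts from a decomposition established in \cite{N1} and refines it several times. It then computes covariant derivatives of the curvature, in order to show that a partial Ricci tensor is parallel, and analyses the eigenbundles of that tensor. It concludes with an integrability theorem, also from \cite{N1}, for manifolds with parallel torsion and vanishing Hermitian Ricci tensor.

The proof given here needs none of these steps. We consider the derived series
$$TM\supseteq\cV=T(TM,TM)\supseteq T(\cV,\cV)\supseteq\cdots$$
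and make three observations.
\begin{enumerate}
\item Its terms are parallel alternately in the $(1,0)$ and in the $(0,1)$ directions, so the stable term is parallel.
\item The torsion splits along the stable term. Its mixed part gives a positive semidefinite curvature operator, whose eigenvalues must add up to zero in triples.
\item On the complement the series vanishes after two steps, because a $3$-tensor which is symmetric in one pair of arguments and skew in another is zero.
\end{enumerate}
The only results we quote are the Bianchi identities and de Rham's theorem.

Several ingredients come from earlier work. The identities of section 3 are essentially those of \cite[sections 3 and 4]{N3}, proved again in complex notation; for the complex form of Gray's condition see also \cite{DV,Yu}. The first three derived terms appear in \cite{N1}. The opening step of Proposition \ref{split} is the argument of \cite[Lemma 4.4]{N3}, and a formula for the curvature in terms of the mixed part of the torsion occurs in \cite[Lemma 4.1]{N2}. The symmetric--skew argument is the classical one behind the uniqueness of the Levi-Civita connection. Ni \cite{Ni} applies it to the curvature of Hermitian manifolds with parallel Chern torsion, where the torsion is also treated as an algebra. I have not found the three observations above in the literature on $\AK_3$-manifolds.

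Section 2 fixes the notation, section 3 translates Gray's condition into identities for the torsion, and section 4 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

Let $(M^{2n},g,J)$ be almost K\"ahler, with Levi-Civita connection $\nabla$. The first canonical Hermitian connection is
$$D=\nabla+\eta,\qquad \eta_XY=\tfrac12(\nabla_XJ)JY .$$
Each $\eta_X$ is skew and anticommutes with $J$, and $Dg=0$, $DJ=0$. The torsion of $D$ is $T(X,Y)=\eta_XY-\eta_YX$. We say that $M$ has \emph{parallel torsion} if $DT=0$.

All tensors are extended complex multilinearly, and $\la\cdot,\cdot\ra$ is the extension of $g$. Put $E=T^{1,0}M$. \emph{Lower case letters denote vectors of $E$}, and capitals denote arbitrary complex vectors. The bundles $E$ and $\bar E$ are isotropic and $D$-parallel. Orthogonal complements in $E$ refer to the Hermitian product $\la x,\bar y\ra$. For subspaces $F,F'$ we write $T(F,F')$ for the span of the values of $T$ on $F\times F'$. The symbol $\cyc$ denotes a cyclic sum over three arguments.

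The equation $d\omega=0$ reads $\cyc\la(\nabla_XJ)Y,Z\ra=0$, and $\nabla_XJ$ exchanges $E$ and $\bar E$. The triple $(\bar z,x,y)$ therefore gives $\eta_{\bar z}x=0$, and the triple $(x,y,z)$ gives $\cyc\la\eta_xy,z\ra=0$. Thus $\la\eta_XY,Z\ra$ has zero cyclic sum, and it vanishes on triples of mixed type. It follows that
\begin{gather}
\la T(X,Y),Z\ra=-\la\eta_ZX,Y\ra,\qquad \cyc\la T(X,Y),Z\ra=0,\label{ak}\\
T(E,E)\subseteq\bar E,\qquad T(E,\bar E)=0.\label{type}
\end{gather}
The covariant derivatives of $\eta$ and $T$ have the same type properties. We shall often use the cyclic identity in the form
\begin{equation}\label{sym}
\la T(X,Y),Z\ra=\la T(X,Z),Y\ra\quad\text{whenever}\quad\la T(Y,Z),X\ra=0 .
\end{equation}

Let $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ be the curvature of $D$. These endomorphisms are skew and preserve $E$ and $\bar E$. As for any linear connection \cite[Ch.~III, Theorem 5.3]{KN}, the Bianchi identities are
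\begin{gather}
\cyc\,R(X,Y)Z=\cyc\,\big[T(T(X,Y),Z)+(D_XT)(Y,Z)\big],\label{B1}\\
\cyc\,\big[(D_XR)(Y,Z)+R(T(X,Y),Z)\big]=0.\label{B2}
\end{gather}
Expanding $\nabla=D-\eta$ gives the Riemannian curvature
\begin{equation}\label{Rg}
R^g(X,Y)=R(X,Y)-(D_X\eta)_Y+(D_Y\eta)_X-\eta_{T(X,Y)}+[\eta_X,\eta_Y].
\end{equation}
The manifold belongs to $\AK_3$ if it satisfies Gray's third condition
$$\la R^g(JX,JY)JZ,JU\ra=\la R^g(X,Y)Z,U\ra. \eqno(G_3)$$

\section{The third Gray condition}

From now on $M$ is a connected $\AK_3$-manifold.

\begin{pro}\label{ident}
For all $x,y,z$ in $E$ we have
\begin{gather}
(D_{\bar z}T)(x,y)=0,\qquad R(x,y)=0,\label{hol}\\
T(T(x,y),\bar z)=R(y,\bar z)x-R(x,\bar z)y,\label{bi}\\
\cyc\,(D_xT)(y,z)=0,\qquad \cyc\,R(T(x,y),z)=0.\label{cyc}
\end{gather}
\end{pro}

\begin{pf}
Applying $J$ to all four arguments changes the sign of $\la R^g(\bar z,w)x,y\ra$, so this quantity vanishes by $(G_3)$. For reasons of type, only the second term on the right of (\ref{Rg}) contributes to it. Hence, by (\ref{ak}),
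$$0=-\la(D_{\bar z}\eta)_wx,y\ra=\la(D_{\bar z}T)(x,y),w\ra ,$$
which is the first identity. Now (\ref{B1}) for the triple $(x,y,\bar z)$ becomes
$$R(x,y)\bar z+R(y,\bar z)x-R(x,\bar z)y=T(T(x,y),\bar z).$$
Its $E$-component is (\ref{bi}). Its $\bar E$-component says that $R(x,y)$ vanishes on $\bar E$, and then $R(x,y)=0$ by skew-symmetry. Consequently $(D_xR)(y,z)=0$ as well, and (\ref{B1}), (\ref{B2}) for the triple $(x,y,z)$ reduce to (\ref{cyc}).
\end{pf}

At each point, define the \emph{derived series} of $T$ by
$$E_0=E,\qquad E_{k+1}=T(\bar E_k,\bar E_k).$$
It is a decreasing sequence of subspaces of $E$, so it is constant from $k=n$ onwards. Each $E_k$ is the image of a smooth bundle map, obtained by iterating $T$, so its rank is lower semicontinuous. Hence there is a dense open set $M'\subseteq M$ on which all the ranks are locally constant.

An endomorphism $L$ is a \emph{derivation} of $T$ if $L\,T(X,Y)=T(LX,Y)+T(X,LY)$ for all $X,Y$.

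\begin{pro}\label{par}
(i) $D_VT=0$ for all $V$ in $E_1\oplus\bar E_1$.\\
(ii) $(D_XT)(v,w)=0$ for all $v,w$ in $E_1$ and all $X$.\\
(iii) On $M'$, $R(z,\bar x)$ is a derivation of $T$ for all $z$ in $E_2$ and $x$ in $E$.
\end{pro}

\begin{pf}
(i) Write $T=\tau+\bar\tau$, where $\tau$ is the component $E\times E\to\bar E$. By (\ref{hol}), $\tau$ is parallel in the directions of $\bar E$, and $R(\bar x,\bar y)=0$. For vector fields $\bar x,\bar y$, the field $[\bar x,\bar y]+T(\bar x,\bar y)$ lies in $\bar E$. Therefore
$$0=R(\bar x,\bar y)\cdot\tau=-D_{[\bar x,\bar y]}\tau=D_{T(\bar x,\bar y)}\tau .$$
Thus $D_v\tau=0$ for $v$ in $E_1$. Also $D_v\bar\tau=0$, by the conjugate of (\ref{hol}). So $D_vT=0$, and conjugation gives the rest.

(ii) For $X$ in $\bar E$ this is (\ref{hol}). For $X$ in $E$ it follows from (i) and the first identity in (\ref{cyc}).

(iii) The bundle $E_1\oplus\bar E_1$ is the image of $T$. If $V,V'$ are sections of it, then so is $D_VV'$, by (i), and hence so is $[V,V']=D_VV'-D_{V'}V-T(V,V')$. By (i) again, $R(V,V')\cdot T=0$, that is, $R(V,V')$ is a derivation. Now $E_2$ is spanned by the vectors $z=T(\bar v,\bar w)$ with $v,w$ in $E_1$. For these, the conjugate of the second identity in (\ref{cyc}) gives
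$$R(z,\bar x)=-R(T(\bar w,\bar x),\bar v)-R(T(\bar x,\bar v),\bar w),$$
and both terms on the right are of the form $R(V,V')$.
\end{pf}

\section{An algebraic decomposition}

Until the proof of Theorem \ref{main} we work on $M'$. Let $W=E_n$ be the stable term of the derived series, and let $K$ be its orthogonal complement in $E$. Thus
$$E=W\oplus K,\qquad T(W,W)=\bar W .$$

\begin{lema}\label{Wpar}
The bundles $W$ and $K$ are $D$-parallel, and so is the restriction $T:W\times W\to\bar W$.
\end{lema}

\begin{pf}
Let $z$ be in $E$. Since $D_z\bar\tau=0$, the operator $D_z$ preserves the image $E_1$ of $\bar\tau$. By Proposition \ref{par}(ii) and its conjugate, $D_zT$ vanishes on $E_1\times E_1$ and on $\bar E_1\times\bar E_1$. The Leibniz rule then shows that $D_z$ preserves, one after another,
$$E_1,\ \bar E_2,\ E_3,\ \bar E_4,\ \dots$$
Both $W$ and $\bar W$ occur in this list. So $D_z$ preserves both, and by conjugation so does $D_{\bar z}$. Hence $W$ is parallel, and so is $K$. The last assertion follows from Proposition \ref{par}(ii).
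\end{pf}

We next show that the torsion splits along this decomposition.

\begin{pro}\label{split}
We have $T(K,K)\subseteq\bar K$ and $T(K,W)=0$.
\end{pro}

\begin{pf}
By Lemma \ref{Wpar}, all curvature endomorphisms preserve $W$ and $K$. Taking $x,y$ in $W$ in (\ref{bi}) gives $T(\bar W,\bar E)\subseteq W$, that is, $T(W,E)\subseteq\bar W$. For $x,y$ in $K$ and $w$ in $W$ we then have
$$\la T(x,y),w\ra=-\la T(y,w),x\ra-\la T(w,x),y\ra=0 ,$$
which proves the first assertion.

Fix $x$ in $K$ and put $P=R(x,\bar x)$. For $w$ in $W$, identity (\ref{bi}) reads
$$Pw=T(\bar x,T(x,w))+R(w,\bar x)x ,$$
and the last term lies in $K$. Since $T(x,w)$ lies in $\bar W$ and $\la T(\bar W,\bar W),\bar x\ra=0$, we may apply (\ref{sym}) to obtain
\begin{equation}\label{pos}
\la Pw,\bar w\ra=\la T(\bar x,T(x,w)),\bar w\ra=\la T(\bar x,\bar w),T(x,w)\ra=|T(x,w)|^2 .
\end{equation}
So $P|_W$ is Hermitian and positive semidefinite. Let $(w_i)$ be a basis of eigenvectors, with eigenvalues $p_i\ge0$. The form $\la T(\cdot,\cdot),\cdot\ra$ on $W$ is parallel by Lemma \ref{Wpar}, hence annihilated by $P$. This means that
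$$(p_i+p_j+p_l)\,\la T(w_i,w_j),w_l\ra=0\quad\text{for all } i,j,l .$$
As $T(W,W)=\bar W$, for each $l$ there are $i,j$ with $\la T(w_i,w_j),w_l\ra\neq0$. Thus every $p_l$ is zero, and (\ref{pos}) gives $T(x,W)=0$.
\end{pf}

It follows that $E_j=W\oplus K_j$ for all $j$, where $K_0=K$ and $K_{j+1}=T(\bar K_j,\bar K_j)$. In particular $K_n=0$. In fact this series stops much earlier.

\begin{pro}\label{short}
We have $K_2=0$, that is, $E_2=W$.
\end{pro}

\begin{pf}
Suppose that $K_2\neq0$ at some point. Let $k\ge2$ be the last index with $K_k\neq0$ at that point, and decompose orthogonally
$$K_k=C,\qquad K_{k-1}=B\oplus C,\qquad K_{k-2}=A\oplus B\oplus C .$$
Below, the letters $a,b,c$, with or without primes, denote vectors of $A,B,C$ respectively. We have $T(C,C)=0$ and $T(K_{k-1},K_{k-1})=\bar C$. Hence
$$\la T(b,b'),c\ra=-\la T(b',c),b\ra-\la T(c,b),b'\ra=0,$$
so that $T(B,B)=0$ and
\begin{equation}\label{BC}
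T(B,C)=\bar C\neq0 .
\end{equation}

Since $C\subseteq E_2$, every $R(c,\bar u)$ with $u$ in $E$ is a derivation of $T$, by Proposition \ref{par}(iii). It therefore preserves all the $E_j$ and $\bar E_j$. Being skew, it also preserves the orthogonal complement of $E_{j+1}$ in $E_j$, and the conjugate of this complement. In particular it preserves $A,B,C$ and their conjugates.

Fix $a$ and put $L_c=R(c,\bar a)$. For $u$ in $K_{k-2}$, the conjugate of (\ref{bi}) reads
\begin{equation}\label{key}
T(T(\bar a,\bar u),c)=L_c\bar u-R(c,\bar u)\bar a .
\end{equation}
The left side lies in $T(K_{k-1},C)=\bar C$, and the last term lies in $\bar A$. Taking $u$ in $B$, we see that $L_c$ vanishes on $\bar B$. By skew-symmetry it vanishes on $B$.

We claim that $L_c$ also vanishes on $C$. Fix $b$ and set
$$\phi(c,c',c'')=\la T(b,L_cc'),c''\ra=\la T(b,c''),L_cc'\ra ,$$
where the second equality is (\ref{sym}). Since $T(C,C)=0$, identity (\ref{bi}) gives $L_cc'=L_{c'}c$. So $\phi$ is symmetric in its first two arguments. Since $L_c$ is a skew derivation and $L_cb=0$, we have
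$$\la T(b,L_cc'),c''\ra=\la L_cT(b,c'),c''\ra=-\la T(b,c'),L_cc''\ra .$$
So $\phi$ is skew in its last two arguments. These two symmetries force $\phi=0$. As $b$ was arbitrary, (\ref{BC}) now gives $L_cc'=0$, which is the claim. By skew-symmetry, $L_c$ vanishes on $\bar C$ too.

The right side of (\ref{key}) therefore lies in $\bar A$ for every $u$ in $K_{k-2}$. The left side lies in $\bar C$, so both sides are zero. As $a$ and $u$ vary, the vectors $T(\bar a,\bar u)$ together with $C=T(\bar K_{k-1},\bar K_{k-1})$ span $K_{k-1}$. Since $T(C,C)=0$, we conclude that $T(K_{k-1},C)=0$. This contradicts (\ref{BC}).
\end{pf}

It remains to recall the terminology of \cite{N3}. The \emph{K\"ahler nullity} at a point is the space $H=\{X\in TM:\nabla_XJ=0\}$, and $\cV$ is its orthogonal complement. By (\ref{ak}) we have $\cV=T(TM,TM)$.

\begin{defi}
An $\AK_3$-manifold is special if $\eta_{\cV}\cV\subseteq H$. By (\ref{ak}), this is equivalent to $T(\cV,\cV)=0$.
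\end{defi}

\begin{defi}
An almost K\"ahler manifold with parallel torsion is strict if $H=0$, or equivalently if $T(TM,TM)=TM$.
\end{defi}

\begin{pf}[Proof of Theorem \ref{main}]
Consider the real tensor
$$\Theta(X_1,X_2,X_3,X_4)=T\big(T(X_1,X_2),T(X_3,X_4)\big),$$
which is smooth on all of $M$. Its image is the $J$-invariant space $\cW=T(\cV,\cV)$, whose complexification is $E_2\oplus\bar E_2$.

On $M'$, Proposition \ref{split} expresses $T$ as the direct sum of its restrictions to $W\oplus\bar W$ and $K\oplus\bar K$. The first is parallel by Lemma \ref{Wpar}, and the second does not contribute to $\Theta$ by Proposition \ref{short}. Hence $D\Theta=0$ on $M'$, and by continuity on $M$. So $\cW$ is a $D$-parallel subbundle over the whole of $M$. The properties
\begin{equation}\label{prod}
T(\cW,\cW)\subseteq\cW,\qquad T(\cW,\cW^\perp)=0,\qquad T(\cW^\perp,\cW^\perp)\subseteq\cW^\perp
\end{equation}
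and $D(T|_{\cW\times\cW})=0$ hold on $M'$, and therefore everywhere.

By (\ref{ak}) and (\ref{prod}), every $\eta_X$ preserves $\cW$, so $\cW$ is parallel for $\nabla=D-\eta$. By the local de Rham theorem \cite[Ch.~IV, \S5]{KN}, each point has a neighbourhood which is a Riemannian product $M_1\times M_2$, with factors tangent to $\cW$ and $\cW^\perp$. The same identities show that $(\nabla_XJ)Y=0$ when $X$ and $Y$ are tangent to different factors, so $J$ is a product structure as well. Both factors are thus $\AK_3$-manifolds, and their canonical connections and torsions are the restrictions of $D$ and $T$.

The torsion of $M_1$ is parallel. Since $\cW$ is the image of $\Theta$, (\ref{prod}) gives $T(\cW,\cW)=\cW$, so $M_1$ is strict. On $M_2$, the tensor $\Theta$ takes values in $\cW\cap\cW^\perp=0$, so $M_2$ is special.
\end{pf}

Corollary \ref{global} follows by applying the global de Rham theorem \cite[Ch.~IV, \S6]{KN} to the $\nabla$-parallel splitting $TM=\cW\oplus\cW^\perp$. That theorem states that such a splitting of a complete, simply connected manifold comes from a Riemannian product, and the factors are identified as above.

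\end{document}
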